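\documentclass[12pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{alem}{Lemma}[section]
\newtheorem{assume}{Assumption}
\theoremstyle{definition}
\newtheorem{rem}{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}

\title{Bundling with Precise Seller Information:\\ An Elementary Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A monopolist sells several goods to one buyer after observing $n$ signals about his valuations. Frick, Iijima, and Ishii showed that pure bundling and the optimal mechanism miss the first-best revenue by asymptotically the same amount, of order $\sqrt{\ln n/n}$, while separate sales loses more by a constant factor. We give a short, self-contained proof of their theorem, including its sharp constants. One incentive constraint between two nearby types bounds the revenue of every mechanism, and a posted price read off a likelihood confidence set attains the bound. The proof needs neither a Gaussian approximation nor a description of optimal mechanisms, and it places no smoothness condition on the prior density.
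\end{abstract}

\section{Introduction}

The best way to sell several goods to one buyer is rarely known, and where it is known it can involve infinitely many lotteries \citep{DDT}. This makes it difficult to tell how much a seller gives up by using a simple mechanism, because the benchmark itself cannot be computed.

\citet{FII}, henceforth FII, answer this question for a seller who observes many independent signals about the buyer's valuations. With $n$ signals, the optimal mechanism falls short of the first-best revenue by $(\lambda^G+o(1))\sqrt{\ln n/n}$, where the constant $\lambda^G$ is determined by Fisher information. Posting one price for the set $G$ of all goods achieves the same constant. Pricing the goods separately does not.

FII's proof replaces the seller's posterior by a Gaussian one, using error bounds for the Bernstein--von Mises theorem \citep{HM} and for the normal approximation of the maximum likelihood estimator \citep{Pf}. It then relaxes the Gaussian screening problem to a family of problems on lines. These are analyzed by linear programming duality and an extreme-point argument, which show that one lottery suffices on each line.

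This paper proves the same theorem (Theorem~\ref{thm:main}) without any of these steps. The argument has two parts, which Section~\ref{sec:ideas} explains.

First, we bound all mechanisms at once by comparing two types. If the seller extracts nearly the whole value of some type, she must give him nearly all of the goods. A slightly higher type can then imitate him and keep the difference between their values. The seller therefore loses revenue on one of the two types, and this loss matters as long as her data leave both of them plausible. Lotteries need no separate treatment.

Second, we let the seller charge the lowest value of the bundle among the types whose likelihood is not far below the maximum. The buyer almost always accepts, and the discount he receives matches the first bound.

Both parts rest on one Taylor expansion for the moments of a likelihood ratio. The complete proof is in Appendix~\ref{app}. Apart from that expansion, it uses only elementary inequalities and standard facts about integrals.

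\subsection{Related Literature}

The theorem is due to FII, and we know of no earlier proof other than theirs. It complements the results of \citet{Arm} and \citet{BB}, in which bundling becomes efficient as the number of goods grows. Two of FII's insights guide our argument. One is that the seller's loss comes from price discounts rather than from lost sales. The other is the direction of their lines, which is also the best direction in which to separate our two types.

That imitation creates information rents is the basic principle of screening \citep{MR}. Bounding revenue by placing weights on selected incentive constraints is a form of weak duality \citep{CDW,DDT}. A comparison with a slightly lower-valued buyer also appears in the menu-size lower bounds of \citet[Appendix B]{LSX}.

Our statistical ideas are classical. The first part of the proof adapts the two-point method of \citet{LeCam}, with very unequal weights on the two points as in \citet{Bah} and \citet{BL}. The second part uses likelihood-ratio confidence sets \citep{Wilks} and the bounding method of \citet{Ch}. Lemma~\ref{lem:max} is a simple instance of the bounds on suprema of likelihood ratios developed by \citet[Chapter I]{IH} and \citet{GS}; see \citet{Erm} for a general theory at the relevant, moderate-deviation scale. We prove what we need directly and invoke none of these results.

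\section{Setting}\label{sec:setting}

We use FII's model. A seller offers a set $G$ of $d$ goods, which cost her nothing, to a buyer with additive, quasilinear utility. His vector of values $\theta$ lies in a compact set $\Theta\subseteq\R^d_{++}$ and has Lebesgue density $h$, which we set to zero outside $\Theta$. Write $\one^B$ for the indicator vector of $B\subseteq G$, $\one^g$ for $\one^{\{g\}}$, and $|\cdot|$ for the Euclidean norm.

The seller sees signals $x^n=(x_1,\dots,x_n)$. Given $\theta$, they are i.i.d.\ with distribution $P_\theta$, which has density $f(\cdot,\theta)$ with respect to a $\sigma$-finite measure $dx$. As in FII, these densities are defined for all $\theta$ in a compact neighborhood $\hat\Theta$ of $\Theta$.

Having seen $x^n$, the seller picks a measurable mechanism $(q,t):\Theta\to[0,1]^d\times\R$. A buyer who reports $\theta$ pays $t(\theta)$ and receives good $g$ with probability $q_g(\theta)$. This covers all lotteries over bundles, since an additive buyer cares only about their marginals. For all $\theta,\theta'\in\Theta$, the mechanism must satisfy
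\begin{align}
q(\theta)\cdot\theta-t(\theta)&\ge q(\theta')\cdot\theta-t(\theta'),\tag{IC}\\
q(\theta)\cdot\theta-t(\theta)&\ge 0.\tag{IR}
\end{align}
The \textbf{\textit{second-best revenue}} is $R^{\rm SB}_n:=\E\big[\sup_{q,t}\E[t(\theta)\mid x^n]\big]$.\footnote{By (IC), each $t$ is bounded. The supremum is thus lower semicontinuous in the posterior density (in $L^1$), and hence measurable in $x^n$.} Restricting the supremum to a posted price for $G$ defines the \textbf{\textit{bundling}} revenue $R^{\rm bd}_n$. Restricting it to one posted price per good defines the \textbf{\textit{separate sales}} revenue $R^{\rm sep}_n$. The \textbf{\textit{first-best revenue}} is $R^{\rm FB}:=\E[\one^G\cdot\theta]$.

\begin{assume}\label{asp}\
\begin{enumerate}
\item The density $f$ is positive, and $\ln f(x,\cdot)$ is $C^2$ on ${\rm int}\,\hat\Theta$. Its Hessian $H(x,\theta)$ is bounded, and Lipschitz in $\theta$ uniformly in $x$.
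\item The Fisher information $I(\theta):=-\int H(x,\theta)\,dP_\theta(x)$ is positive definite on $\Theta$.
\item Distinct types in $\Theta$ have distinct signal distributions.
\end{enumerate}
\end{assume}

\begin{rem}[\textbf{Comparison with FII's hypotheses}]
Parts 1 and 2 are contained in FII's Assumption 1. We do not need their other conditions: positivity and Lipschitz continuity of $h$, boundedness of $f$, and a moment bound on $\ln f$.

FII also work under part 3, which they state after their Assumption 1 as a consequence of positive definiteness. That implication is only local, so we list the property explicitly. No proof can do without it. For example, let $d=1$, let $\theta$ be uniform on $[1,1+4\pi]$, and let $f(x,\theta)=\frac14+\frac18\cos(\theta+\pi x/2)$ for $x\in\{1,2,3,4\}$. All the other conditions hold, but for $a\in[1,1+2\pi]$ the types $a$ and $a+2\pi$ generate the same signals. Even a seller who is told $a$ earns only $\max\{a,a/2+\pi\}$ out of an expected value of $a+\pi$. Hence $R^{\rm FB}-R^{\rm SB}_n\ge 1/2$ for every $n$.
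\end{rem}

\section{Main Result}

For each nonempty $B\subseteq G$, define
\[
\lambda^B(\theta):=\sqrt{\one^B\cdot I(\theta)^{-1}\one^B},\qquad
\lambda^B:=\E[\lambda^B(\theta)],\qquad
\delta_n:=\sqrt{\frac{\ln n}{n}}.
\]
Write $\lambda^g$ for $\lambda^{\{g\}}$, and $a_n\sim b_n$ when $a_n/b_n\to1$.

\begin{thm}[FII]\label{thm:main}
Under Assumption~\ref{asp}, as $n\to\infty$,
\begin{equation}\label{eq:bd}
R^{\rm FB}-R^{\rm SB}_n\sim R^{\rm FB}-R^{\rm bd}_n\sim\lambda^G\delta_n
\end{equation}
and
\begin{equation}\label{eq:sep}
R^{\rm FB}-R^{\rm sep}_n\sim\sum_{g\in G}\lambda^g\delta_n .
\end{equation}
\end{thm}

The map $y\mapsto\sqrt{y\cdot I(\theta)^{-1}y}$ is an inner-product norm, and the vectors $\one^g$ are linearly independent with sum $\one^G$. For $d\ge2$, the strict triangle inequality therefore gives $\lambda^G<\sum_g\lambda^g$. So separate sales approaches the first-best more slowly than bundling.

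\section{Main Ideas behind Theorem~\ref{thm:main}}\label{sec:ideas}

\subsection{Reduction to Two Bounds}

Fix a nonempty $B\subseteq G$, and call an IC-IR mechanism a \textbf{\textit{$B$-mechanism}} if it allocates only goods in $B$. Its \textbf{\textit{loss}} on type $\theta$ is
\[
L(\theta):=\one^B\cdot\theta-t(\theta).
\]
Let $\Delta^{\rm SB}_n(B):=\E\big[\inf\E[L(\theta)\mid x^n]\big]$, where the infimum is over $B$-mechanisms. Let $\Delta^{\rm bd}_n(B)$ be the same quantity with the infimum taken over posted prices for $B$.

\begin{prop}\label{prop:lower}
For every nonempty $B\subseteq G$, $\ \liminf_n\Delta^{\rm SB}_n(B)/\delta_n\ge\lambda^B$.
\end{prop}

\begin{prop}\label{prop:upper}
For every nonempty $B\subseteq G$, $\ \limsup_n\Delta^{\rm bd}_n(B)/\delta_n\le\lambda^B$.
\end{prop}

These propositions imply Theorem~\ref{thm:main}. Since $\Delta^{\rm SB}_n(B)\le\Delta^{\rm bd}_n(B)$, they show that both quantities are $\sim\lambda^B\delta_n$. The case $B=G$ is (\ref{eq:bd}). Under separate sales the seller's problem splits across goods, so $R^{\rm FB}-R^{\rm sep}_n=\sum_g\Delta^{\rm bd}_n(\{g\})$, which gives (\ref{eq:sep}).

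The constant enters both propositions in the same way. Let $\|w\|_\theta:=\sqrt{w\cdot I(\theta)w}$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:dual}
\lambda^B(\theta)=\max\{\one^B\cdot w:\|w\|_\theta\le1\}.
\end{equation}

\subsection{General Mechanisms: Imitating a Nearby Type}

All that we need to know about mechanisms is the following inequality. Let $m:=\min_{\theta\in\Theta,\,g\in G}\theta_g>0$.

\begin{lem}\label{lem:two}
Under any $B$-mechanism, $L\ge0$ and, for all $\theta,\theta'\in\Theta$,
\[
\one^B\cdot(\theta-\theta')\le L(\theta)+\frac{|\theta-\theta'|}{m}\,L(\theta').
\]
\end{lem}

To see how this yields Proposition~\ref{prop:lower}, take $\theta'=\theta-\delta_nw$. The loss on $\theta'$ then enters with a weight of order $\delta_n$. When $\theta$ is the true type, the data typically make $\theta'$ about $n^{-\|w\|_\theta^2/2}$ times as likely as $\theta$. If $\|w\|_\theta<1$, this ratio is far larger than $\delta_n$, so the last term is negligible on average compared with the seller's expected loss. She must therefore lose about $\delta_n\one^B\cdot w$. Maximizing over $w$ gives $\delta_n\lambda^B(\theta)$ by (\ref{eq:dual}).

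\subsection{Bundling: Pricing from a Confidence Set}

Fix $c>1$, and let $F_n(\theta'):=\prod_{i=1}^nf(x_i,\theta')$ be the likelihood. The seller forms the set of plausible types and charges their lowest value for $B$:
\begin{equation}\label{eq:price}
\mathcal C_n:=\Big\{\theta'\in\Theta:F_n(\theta')\ge n^{-c/2}\max_\Theta F_n\Big\},\qquad
p_n:=\min_{\theta'\in\mathcal C_n}\one^B\cdot\theta' .
\end{equation}
The set $\mathcal C_n$ misses the true type $\theta$ with probability at most about $n^{-c/2}$, which is $o(\delta_n)$. Lost sales are thus negligible. Moreover, $\mathcal C_n$ rarely reaches farther than $c\delta_n$ from $\theta$ in the norm $\|\cdot\|_\theta$. By (\ref{eq:dual}), the discount is then at most $c\lambda^B(\theta)\delta_n$. Both facts follow from one bound on the largest likelihood ratio (Lemma~\ref{lem:max}), and letting $c\downarrow1$ gives Proposition~\ref{prop:upper}.

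\section{Discussion}

\subsection{Extensions}

\textbf{Partitions.} Suppose the seller posts a price for each cell of a fixed partition $B_1,\dots,B_J$ of $G$. Her revenue gap is $\sum_j\Delta^{\rm bd}_n(B_j)\sim\sum_j\lambda^{B_j}\delta_n$, the rate reported in FII's Remark 2.

\medskip
\noindent\textbf{Unknown priors.} Like the price that FII construct from the maximum likelihood estimator, (\ref{eq:price}) does not depend on $h$. Its guarantee, inequality (\ref{eq:uniform}) below, holds uniformly over types, including those on the boundary of $\Theta$.

\subsection{Concluding Remarks}

To first order, the seller's loss is determined by which types her data fail to rule out at odds of about $n^{-1/2}$. She can safely ignore less likely types, and no mechanism lets her avoid the rents created by the more likely ones. This is why the shape of the optimal mechanism never enters the proof. FII's longer route does yield information that ours does not, notably the structure of optimal mechanisms for types on a line and $O(n^{-1/2})$ error terms conditional on the type.

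\appendix
\section{Appendix: Main Proofs}\label{app}

\subsection{Preliminaries}

Fix $r>0$ such that all points within distance $r$ of $\Theta$ lie in ${\rm int}\,\hat\Theta$. We write $\Prob_\theta$ and $\E_\theta$ for conditioning on the true type $\theta$, and take $n$ large throughout. The letter $C$ denotes constants that may change from line to line. These constants and all $O(\cdot)$ and $o(\cdot)$ terms are uniform in $\theta\in\Theta$ and in the signals, but may depend on fixed parameters such as $s$, $k$, and $c$.

By Scheff\'e's lemma, $\theta\mapsto f(\cdot,\theta)$ is continuous in $L^1$. As $H$ is bounded and continuous in $\theta$, it follows that $I$ is continuous on $\Theta$. So the norms $\|\cdot\|_\theta$ are equivalent to $|\cdot|$, uniformly in $\theta$.

Given the true type $\theta$, define
\[
\Lambda_n(\vartheta):=\frac{F_n(\vartheta)}{F_n(\theta)},\qquad
\rho_s(\theta,\vartheta):=\int f(x,\theta)^{1-s}f(x,\vartheta)^s\,dx .
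\]
By independence, $\E_\theta[\Lambda_n(\vartheta)^s]=\rho_s(\theta,\vartheta)^n$.

\begin{alem}\label{lem:moment}
Fix $s\in\R$. As $u\to0$,
\begin{equation}\label{eq:taylor}
\rho_s(\theta,\theta+u)=1-\frac{s(1-s)}{2}\|u\|_\theta^2+O(|u|^3).
\end{equation}
Consequently, uniformly over $w$ in any bounded set,
\begin{equation}\label{eq:moment}
\rho_s(\theta,\theta+\delta_nw)^n=n^{-s(1-s)\|w\|_\theta^2/2+o(1)} .
\end{equation}
\end{alem}

\begin{proof}
Let $S:=\nabla_\theta\ln f(x,\theta)$. For $|u|\le r$, Assumption~\ref{asp}.1 gives
\[
Z:=\ln\frac{f(x,\theta+u)}{f(x,\theta)}=u\cdot S+\tfrac12\,u\cdot H(x,\theta)u+O(|u|^3).
\]
Since $\E_\theta[e^Z]=1$ and $H$ is bounded, $\E_\theta[e^{u\cdot S}]\le C$. Taking $u=\pm r\one^g$ shows that $\E_\theta[e^{r|S|/d}]\le C$. As $|Z|\le|u|(|S|+C)$, we get $\E_\theta[|Z|^3e^{|sZ|}]=O(|u|^3)$ for small $u$. We may therefore expand $e^{sZ}$ to second order inside the expectation:
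\[
\rho_s(\theta,\theta+u)=\E_\theta[e^{sZ}]
=1+s\,u\cdot\E_\theta[S]-\frac s2\|u\|_\theta^2+\frac{s^2}{2}\E_\theta[(u\cdot S)^2]+O(|u|^3).
\]
For $s=1$ the left side is identically $1$, so the linear and the quadratic terms in $u$ must vanish. That is, $\E_\theta[S]=0$ and $\E_\theta[(u\cdot S)^2]=\|u\|_\theta^2$. Substituting back gives (\ref{eq:taylor}). Then (\ref{eq:moment}) follows from $n\delta_n^2=\ln n$ and $n\delta_n^3\to0$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:two}}

Let $z:=\one^B-q(\theta')$, a nonnegative vector. By (IR) for $\theta'$, we have $L(\theta')\ge z\cdot\theta'\ge m|z|\ge0$. Using in turn $q(\theta)\le\one^B$, (IC), and (IR) for $\theta'$,
\begin{align*}
L(\theta)&\ge q(\theta)\cdot\theta-t(\theta)\ge q(\theta')\cdot\theta-t(\theta')\\
&\ge q(\theta')\cdot(\theta-\theta')\ge\one^B\cdot(\theta-\theta')-|z|\,|\theta-\theta'| .
\end{align*}
Substituting $|z|\le L(\theta')/m$ completes the proof. \qed

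\subsection{Proof of Proposition~\ref{prop:lower}}

Let $\mu$ be the posterior density given $x^n$, which is zero outside $\Theta$. Put $\tau_n:=(\ln n)/\sqrt n$, so that $\tau_n<1$ and $\delta_n/\tau_n\to0$. For $w\in\R^d$, let $A_n(w)$ be the event that
\[
\mu(\theta-\delta_nw)\ge\tau_n\,\mu(\theta).
\]

\noindent\textbf{Nearby types remain plausible.} We claim that, for each fixed $w$,
\begin{equation}\label{eq:plausible}
\Prob\big[\|w\|_\theta<1\text{ and }A_n(w)\text{ fails}\big]\to0 .
\end{equation}
By Bayes' rule, $A_n(w)$ holds if $h(\theta-\delta_nw)\ge h(\theta)/2$ and $\Lambda_n(\theta-\delta_nw)\ge2\tau_n$. The first condition fails with probability at most $2\int|h(\theta)-h(\theta-\delta_nw)|\,d\theta$, which tends to zero because translation is continuous in $L^1$. For the second, fix $\theta$ with $\|w\|_\theta<1$ and choose $s>0$ with $(1+s)\|w\|_\theta^2<1$. Markov's inequality and (\ref{eq:moment}) give
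\[
\Prob_\theta[\Lambda_n(\theta-\delta_nw)<2\tau_n]\le(2\tau_n)^s\rho_{-s}(\theta,\theta-\delta_nw)^n
=n^{-s/2+s(1+s)\|w\|_\theta^2/2+o(1)}\to0 .
\]
Bounded convergence in $\theta$ now yields (\ref{eq:plausible}).

\medskip
\noindent\textbf{Plausible types force a loss.} Fix a finite set $W\subseteq\R^d$ containing $0$, and let
\[
\phi_n:=\max\{\one^B\cdot w:w\in W\text{ and }A_n(w)\text{ holds}\}.
\]
Since $A_n(0)$ always holds, $\phi_n\ge0$. Fix $x^n$ and any $B$-mechanism, and set $L=0$ outside $\Theta$. If $\mu(\theta)>0$ and $w$ attains $\phi_n$, then $\theta':=\theta-\delta_nw$ satisfies $\mu(\theta')\ge\tau_n\mu(\theta)>0$, so $\theta'\in\Theta$. Apply Lemma~\ref{lem:two} to this pair and multiply by $\mu(\theta)$. As $L\ge0$, we obtain for all $\theta$
\[
\delta_n\phi_n\,\mu(\theta)\le L(\theta)\mu(\theta)+\frac{\delta_n}{m\tau_n}\sum_{w\in W}|w|\,L(\theta-\delta_nw)\,\mu(\theta-\delta_nw).
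\]
Every translate of $L\mu$ has the same integral, so integrating over $\theta$ gives
\[
\delta_n\E[\phi_n\mid x^n]\le\Big(1+\frac{\delta_n}{m\tau_n}\sum_{w\in W}|w|\Big)\E[L(\theta)\mid x^n].
\]
The left side does not depend on the mechanism. Taking the infimum over mechanisms and then the expectation over $x^n$, we get $\delta_n\E[\phi_n]\le(1+o(1))\Delta^{\rm SB}_n(B)$. Together with (\ref{eq:plausible}) for each $w\in W$, this implies
\[
\liminf_n\frac{\Delta^{\rm SB}_n(B)}{\delta_n}\ge\liminf_n\E[\phi_n]\ge\E\big[\max\{\one^B\cdot w:w\in W,\ \|w\|_\theta<1\}\big].
\]
Finally, let $W$ increase to $\mathbb Q^d$. By (\ref{eq:dual}) and monotone convergence, the right side tends to $\lambda^B$. \qed

\subsection{Proof of Proposition~\ref{prop:upper}}

For $k\ge0$, let $M_n(k)$ be the maximum of $\Lambda_n$ over the set $\{\theta'\in\Theta:\|\theta'-\theta\|_\theta\ge k\delta_n\}$, or zero if this set is empty.\footnote{A maximum of $F_n$ over a fixed compact set is measurable in $x^n$, because it equals the supremum over a countable dense subset. The price $p_n$ and the variable $D_n$ below are also measurable, since each of the events $\{p_n\le a\}$ and $\{D_n\ge a\}$ compares two such maxima.} The next lemma says that taking this maximum does not worsen the exponent in (\ref{eq:moment}).

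\begin{alem}\label{lem:max}
Fix $s\in(0,1)$ and $k\ge0$. Then $\E_\theta[M_n(k)^s]\le n^{-s(1-s)k^2/2+o(1)}$.
\end{alem}

\begin{proof}
\textbf{From a maximum to an integral.} The Hessian of $\ln\Lambda_n$ is $O(n)$. Hence, for $\theta'\in\Theta$ and $|u|\le n^{-1/2}$,
\[
\ln\Lambda_n(\theta')\le\tfrac12\ln\Lambda_n(\theta'+u)+\tfrac12\ln\Lambda_n(\theta'-u)+C .
\]
By convexity of the exponential, $\Lambda_n(\theta')^s\le C\big(\Lambda_n(\theta'+u)^s+\Lambda_n(\theta'-u)^s\big)$. Averaging over $u$ gives
\[
\Lambda_n(\theta')^s\le Cn^{d/2}\int_{|u|\le n^{-1/2}}\Lambda_n(\theta'+u)^s\,du .
\]
Let $U_n$ consist of the points within distance $n^{-1/2}$ of the set that defines $M_n(k)$. Then $M_n(k)^s\le Cn^{d/2}\int_{U_n}\Lambda_n(\vartheta)^s\,d\vartheta$, and so
\begin{equation}\label{eq:integral}
\E_\theta[M_n(k)^s]\le Cn^{d/2}\int_{U_n}\rho_s(\theta,\vartheta)^n\,d\vartheta .
\end{equation}

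\noindent\textbf{A global bound on $\rho_s$.} We claim that there is $\kappa\in(0,r]$ such that
\begin{equation}\label{eq:global}
\rho_s(\theta,\vartheta)\le1-\kappa|\vartheta-\theta|^2\quad\text{whenever }\theta\in\Theta\text{ and }{\rm dist}(\vartheta,\Theta)\le\kappa .
\end{equation}
If not, compactness gives sequences $\theta_j\to\theta$ and $\vartheta_j\to\vartheta$, with $\theta_j,\theta,\vartheta\in\Theta$, such that $1-\rho_s(\theta_j,\vartheta_j)<|\vartheta_j-\theta_j|^2/j$. By (\ref{eq:taylor}) and the uniform equivalence of norms, this is impossible if $\theta=\vartheta$. So $\theta\neq\vartheta$. Now
\[
1-\rho_s(\theta_j,\vartheta_j)=\int\big[(1-s)f(x,\theta_j)+sf(x,\vartheta_j)-f(x,\theta_j)^{1-s}f(x,\vartheta_j)^s\big]\,dx ,
\]
and the integrand is nonnegative by the weighted AM--GM inequality. The integral tends to zero, so by Fatou's lemma the limiting integrand vanishes almost everywhere. Equality in AM--GM forces $P_\theta=P_\vartheta$, contradicting Assumption~\ref{asp}.3.

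\medskip
\noindent\textbf{Splitting the integral.} Choose $K>0$ with $\kappa K^2=(d+k^2)/2$. Write points of $U_n$ as $\vartheta=\theta+\delta_nw$, and note that $\|w\|_\theta\ge k-o(1)$ because $n^{-1/2}=o(\delta_n)$. The part of $U_n$ with $|w|\le K$ has volume $O(\delta_n^d)=n^{-d/2+o(1)}$, and there $\rho_s^n\le n^{-s(1-s)k^2/2+o(1)}$ by (\ref{eq:moment}). The rest has bounded volume, and there $\rho_s^n\le n^{-\kappa K^2}=n^{-(d+k^2)/2}$ by (\ref{eq:global}). Inserting both estimates into (\ref{eq:integral}) proves the lemma.
\end{proof}

To complete the proof of Proposition~\ref{prop:upper}, fix $c>1$ and $s\in(1/c,1)$, and let the seller post the price $p_n>0$ from (\ref{eq:price}). Let $D_n:=\max_{\theta'\in\mathcal C_n}\|\theta'-\theta\|_\theta$. If $\theta\in\mathcal C_n$, the buyer accepts, and by (\ref{eq:dual}) the loss is at most $\lambda^B(\theta)D_n$. Otherwise the loss is at most $\one^B\cdot\theta\le C$. Thus
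\begin{equation}\label{eq:split}
\E_\theta[L(\theta)]\le\lambda^B(\theta)\,\E_\theta[D_n]+C\,\Prob_\theta[\theta\notin\mathcal C_n].
\end{equation}

\noindent\textbf{Lost sales.} If $\theta\notin\mathcal C_n$, then $M_n(0)>n^{c/2}$. By Markov's inequality, Lemma~\ref{lem:max}, and $sc>1$,
\[
\Prob_\theta[\theta\notin\mathcal C_n]\le n^{-sc/2+o(1)}=o(\delta_n).
\]

\noindent\textbf{The discount.} Every $\theta'\in\mathcal C_n$ has $\Lambda_n(\theta')\ge n^{-c/2}$, so $D_n\ge k\delta_n$ implies $M_n(k)\ge n^{-c/2}$. By Markov's inequality and Lemma~\ref{lem:max} with $1-s$ in place of $s$,
\[
\Prob_\theta[D_n\ge k\delta_n]\le n^{-(1-s)(sk^2-c)/2+o(1)} .
\]
This is $o(1)$ for $k=c$, and $O(1/n)$ for a sufficiently large constant $k=\bar k>c$. Since $D_n\le C$,
\[
\E_\theta[D_n]\le c\delta_n+\bar k\delta_n\Prob_\theta[D_n\ge c\delta_n]+C\,\Prob_\theta[D_n\ge\bar k\delta_n]\le(c+o(1))\delta_n .
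\]

Substituting both bounds into (\ref{eq:split}) shows that, uniformly in $\theta\in\Theta$,
\begin{equation}\label{eq:uniform}
\E_\theta[L(\theta)]\le\big(c\lambda^B(\theta)+o(1)\big)\delta_n .
\end{equation}
Averaging over the prior gives $\limsup_n\Delta^{\rm bd}_n(B)/\delta_n\le c\lambda^B$. As $c>1$ was arbitrary, the proposition follows. \qed

\end{document}
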